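\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\In}{\subseteq}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\TO}{\Longrightarrow}
\newcommand{\U}{\mathsf{U}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqSW}{\leq_{\mathrm{sW}}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\equivT}{\equiv_{\mathrm{T}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

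\title{A Short Proof of the Effective Discontinuity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka proved that three properties of a problem are equivalent: the discontinuity problem is Weihrauch reducible to it, it is effectively discontinuous, and Player~I has a winning strategy in its Wadge game. Under the axiom of determinacy this yields a weakest discontinuous problem. We prove the equivalence, in both its computable and its continuous version, by one cycle of three short implications. The only tools are a universal function and the smn-theorem. A single diagonal substitution replaces the recursion theorem and both feedback constructions of the original proof. As supplements, we obtain Brattka's counterexample under the axiom of choice without transfinite recursion, and we deduce from a theorem of Blass that the dichotomy between continuity and effective discontinuity is equivalent to the axiom of determinacy.
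\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weihrauch reducibility compares mathematical problems by asking whether one can be solved with a single use of the other (see \cite{BGP21} for a survey). We adopt the setting of Brattka~\cite{Bra23}. In particular, the base theory is Zermelo-Fraenkel set theory with dependent choice, $\ZF+\DC$. A {\em represented space} is a set $X$ with a partial surjection $\delta_X:\In\Baire\to X$, and $\langle p,q\rangle$ is the interleaving of $p,q\in\Baire$.

\begin{definition}[Problems]
Let $f:\In X\mto Y$ be a multi-valued map between represented spaces, and put $f^{\mathrm r}:=\delta_Y^{-1}\circ f\circ\delta_X$. A {\em realizer} of $f$ is a function $F:\In\Baire\to\Baire$ with $F(p)\in f^{\mathrm r}(p)$ for all $p\in\dom(f^{\mathrm r})$. We call $f$ a {\em problem} if it has a realizer, and {\em continuous} ({\em computable}) if it has a continuous (computable) one.
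\end{definition}

\begin{definition}[Weihrauch reducibility]
For problems $f,g$ we write $g\leqW f$ if there are computable $H,K:\In\Baire\to\Baire$ such that, for each realizer $F$ of $f$, the map $p\mapsto H\langle p,FK(p)\rangle$ realizes $g$. We write $g\leqSW f$ if this holds with $HFK$ in place of that map. Allowing continuous $H,K$ gives the relations $\leqW^*$ and $\leqSW^*$.
\end{definition}

Schr\"oder asked whether there is a $\leqW^*$--least discontinuous problem (see \cite[Question~3]{Bra23}).\footnote{Statement numbers in \cite{Bra23} refer to the arXiv version.} Brattka's candidate is the {\em discontinuity problem}
\[\DIS:\Baire\mto\Baire,\quad p\mapsto\{y\in\Baire:y\neq\U(p)\},\]
where $\U$ is a universal computable function and $\DIS(p)=\Baire$ for $p\notin\dom(\U)$. His main result describes the problems above $\DIS$ in two ways \cite[Theorems~17 and~27, Corollary~28]{Bra23}. The notions involved are recalled in Definitions~\ref{def:effective} and~\ref{def:game}.

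\begin{theorem}[Effective discontinuity, Brattka]
\label{thm:main}
For every problem $f:\In X\mto Y$ the following are equivalent:
\begin{enumerate}
\item $\DIS\leqW f$,
\item $f$ is computably discontinuous,
\item Player~I has a computable winning strategy in the Wadge game of $f$,
\item $\DIS\leqSW f$.
\end{enumerate}
The same holds with $\leqW^*$, effective discontinuity, arbitrary winning strategies and $\leqSW^*$, respectively.
\end{theorem}

Player~II has a winning strategy exactly if $f$ is continuous, as shown by Nobrega and Pauly~\cite{NP19}. Hence the axiom of determinacy $\AD$ gives a positive answer to Schr\"oder's question \cite[Corollary~8, Theorem~10]{Bra23}.

\begin{corollary}[Dichotomy, Brattka]
\label{cor:AD}
Assume $\AD$. Then each discontinuous problem is effectively discontinuous, and the $\leqW^*$--degrees begin with the chain $0<_{\mathrm W}^*\id<_{\mathrm W}^*\DIS$, where $0$ is the nowhere defined problem.
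\end{corollary}

The proof of Theorem~\ref{thm:main} in \cite{Bra23} has four non-trivial implications. The implication $(2)\TO(4)$ is a short argument with constant functions. Each of the other three constructs a fixed point.
\begin{itemize}
\item For $(1)\TO(2)$ a parameterized recursion theorem is applied. It is derived beforehand from the uniform recursion theorem of Kreitz and Weihrauch~\cite{KW85} and two applications of the smn-theorem.
\item For $(2)\TO(3)$ a name of a function is assembled from the moves of both players, while the moves of Player~I are being computed from that same name. This relies on a particular coding of functions.
\item For $(3)\TO(2)$ a strategy and a given function are run against each other, each reading the output of the other.
\end{itemize}
Pauly and Sold\`a \cite[Theorem~18]{PS24} later gave a direct proof that, under $\AD$, a version of $\DIS$ is reducible to every discontinuous problem. Their argument amounts to $(3)\TO(4)$. It does not address the converse or effective discontinuity.

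\begin{figure}[htb]
\begin{tikzpicture}
\node (A) at (0,1.6) {$\DIS\leqW^*f$};
\node (B) at (7.2,1.6) {$f$ effectively discontinuous};
\node (C) at (7.2,0) {Player I wins};
\node (D) at (0,0) {$\DIS\leqSW^*f$};
\draw[thick,->] (A) -- node[above] {\footnotesize diagonalize} (B);
\draw[thick,->] (B) -- node[right] {\footnotesize refute constants} (C);
\draw[thick,->] (C) -- node[above] {\footnotesize let II play $\U(p)$} (D);
\draw[thick,->] (D) -- node[left] {\footnotesize trivial} (A);
\end{tikzpicture}
\caption{The proof of Theorem~\ref{thm:main}.}
\label{fig:cycle}
\end{figure}

We close this implication to the cycle in Figure~\ref{fig:cycle} with two observations. First, $(1)\TO(2)$ needs only one application of the smn-theorem if the reduction is restricted to diagonal instances $\langle r,r\rangle$. Second, $(2)\TO(3)$ needs no feedback, since Player~I can treat the play of his opponent as the value of a constant function. The third fixed point construction is then superfluous. Moreover, no step depends on how functions are coded.

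The devices themselves are old. The diagonal substitution is the one used to show that a set is productive if the complement of the halting problem is many-one reducible to it \cite{Myh55,Rog67}, and it also underlies Kleene's proof of the recursion theorem. The idea of applying a discontinuity function to constants is taken from Brattka's proof of $(2)\TO(4)$. Our contribution is that these two devices suffice to complete the cycle.

Section~\ref{sec:smn} records the two properties of $\U$ that we use. Sections~\ref{sec:effective} and~\ref{sec:games} contain the full proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:AD}, and they rely on no result of \cite{Bra23,NP19,PS24}. Section~\ref{sec:axioms}, which is not needed for these proofs, adds two short arguments on the role of the axioms.

\section{The Universal Function and the smn-Theorem}
\label{sec:smn}

A word function $h:\IN^*\to\IN^*$ {\em approximates} $F:\In\Baire\to\Baire$ if it is monotone for the prefix order and $F(p)=\sup_i h(p|_i)$ for all $p\in\dom(F)$. Here $p|_i$ is the prefix of $p$ of length $i$. The continuous functions are those with an approximation, and the computable functions are those with a computable approximation. In particular, each continuous function is computable relative to some oracle.

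Let $(\Phi_q)_{q\in\Baire}$ be the standard representation of partial continuous functions on Baire space, as used in \cite{Bra23}. We need only its two basic properties \cite[Theorem~3.2.16]{Wei87}.

\begin{fact}[utm- and smn-theorem]
\label{fact:smn}
\leavevmode
\begin{enumerate}
\item The {\em universal function} $\U\langle q,p\rangle:=\Phi_q(p)$ is computable.
\item If $F:\In\Baire\to\Baire$ is computable (continuous), then some total computable (continuous) $S$ satisfies $\Phi_{S(q)}(p)=F\langle q,p\rangle$ whenever the right-hand side is defined.
\end{enumerate}
\end{fact}

Any family with these properties will do, and neither property involves self-reference. For instance, as in \cite{Bra21}, one can let $\Phi_{er}(p)$, for $e\in\IN$ and $r\in\Baire$, be the sequence computed by the $e$--th machine with oracle $\langle r,p\rangle$. Then (1) holds by means of a universal machine. For (2), fix an oracle $z$, computable if $F$ is, and a machine $e$ that computes $F\langle q,p\rangle$ from $\langle\langle z,q\rangle,p\rangle$, and put $S(q):=e\langle z,q\rangle$.

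\section{From Reductions to Effective Discontinuity}
\label{sec:effective}

The next definition, from \cite{Bra23}, asks for a uniform way to find an instance on which a proposed realizer fails.

\begin{definition}[Effective discontinuity]
\label{def:effective}
A {\em discontinuity function} of a problem $f$ is a total map $D:\Baire\to\dom(f^{\mathrm r})$ such that, for each $q$, the value $\Phi_qD(q)$ is undefined or lies outside $f^{\mathrm r}D(q)$. The problem is {\em computably} ({\em effectively}) {\em discontinuous} if it has a computable (continuous) discontinuity function.
\end{definition}

The problems $f$ and $f^{\mathrm r}$ have the same realizers and the same discontinuity functions, and by Definition~\ref{def:game} below they have the same game. So from now on we assume that $f=f^{\mathrm r}$ is a problem on Baire space. We write the proofs for the computable case. For the continuous case, read ``continuous'' for ``computable'' and allow arbitrary approximations and strategies.

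\begin{proposition}[Diagonalization]
\label{prop:diagonal}
If $\DIS\leqW f$, then $f$ is computably discontinuous.
\end{proposition}
\begin{proof}
Let $H,K$ witness the reduction. A realizer of $f$ remains one if we restrict it to $\dom(f)$ or change one of its values to another solution. Hence for all $p\in\Baire$
\begin{equation}
\label{eq:reduction}
K(p)\in\dom(f)\quad\text{and}\quad H\langle p,y\rangle\in\DIS(p)\text{ for all }y\in fK(p).\tag{$*$}
\end{equation}
The smn-theorem gives a total computable $S$ with
\[\Phi_{S(q)}(r)=H\bigl\langle\langle r,r\rangle,\Phi_qK\langle r,r\rangle\bigr\rangle\]
whenever the right-hand side is defined. Given $q$, put $p:=\langle S(q),S(q)\rangle$ and $D(q):=K(p)$. Then $D:\Baire\to\dom(f)$ is computable. Suppose that $y:=\Phi_qD(q)$ is defined and lies in $fD(q)$. By \eqref{eq:reduction}, $H\langle p,y\rangle$ is defined and lies in $\DIS(p)$. But taking $r=S(q)$ gives $H\langle p,y\rangle=\Phi_{S(q)}(S(q))=\U(p)$, a contradiction.
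\end{proof}

A reader who is not interested in games can finish here with Brattka's argument for the converse. If $D$ is a discontinuity function and the smn-theorem is used to obtain $\Phi_{R(p)}(x)=\U(p)$ for $p\in\dom(\U)$, then $fDR(p)\In\DIS(p)$ for all $p$, and so $\DIS\leqSW f$. The next section splits this argument in two and finds the winning strategy in the middle.

\section{The Game Characterization}
\label{sec:games}

We use the game of Nobrega and Pauly~\cite{NP19} in the form given in \cite{Bra23}.

\begin{definition}[Wadge game]
\label{def:game}
In the {\em Wadge game} of a problem $f$, Players~I and~II alternately choose possibly empty words $x_0,y_0,x_1,y_1,\ldots\in\IN^*$. Their {\em plays} are the concatenations $x:=x_0x_1\ldots$ and $y:=y_0y_1\ldots$. Player~I wins if $x\in\dom(f^{\mathrm r})$ and $y\notin f^{\mathrm r}(x)$, and Player~II wins otherwise. A {\em strategy} maps the list of the opponent's previous moves to the next move. It is {\em winning} if it wins against all sequences of moves of the opponent.
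\end{definition}

Thus Player~I loses if $x$ is finite, and he wins if $x\in\dom(f)$ and $y$ is finite. We fix a computable bijection $n\mapsto\w_n$ from $\IN$ to $\IN^*$ and write $\w(p):=\w_{p(0)}\w_{p(1)}\ldots$ for $p\in\Baire$.

\begin{proposition}[Refuting constants]
\label{prop:constants}
If $f$ is computably discontinuous, then Player~I has a computable winning strategy.
\end{proposition}
\begin{proof}
Let $D$ be a computable discontinuity function. The smn-theorem gives a total computable $R$ such that $\Phi_{R(p)}$ is the total constant function with value $\w(p)$ whenever $\w(p)$ is infinite. Let $h$ be a computable approximation of the total function $DR$. After the moves $\w_{p(0)},\ldots,\w_{p(i-1)}$ of Player~II, let Player~I extend his play to $x_0\ldots x_i=h(p|_i)$. The resulting plays are $x=DR(p)\in\dom(f)$ and $y=\w(p)$. Either $y$ is finite, or $y=\Phi_{R(p)}DR(p)\notin f(x)$. In both cases Player~I wins.
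\end{proof}

The last step is the argument of Pauly and Sold\`a~\cite{PS24}, applied directly to $\U$.

\begin{proposition}[Strategies as reductions]
\label{prop:strategy}
If Player~I has a computable winning strategy, then $\DIS\leqSW f$.
\end{proposition}
\begin{proof}
Let $u$ be a computable approximation of $\U$. Given $p$, let Player~II move so that $y_0\ldots y_i=u(p|_i)$, and let $K(p)$ be the play with which the strategy responds. Since the strategy wins, $K(p)\in\dom(f)$. In particular, $K(p)$ is infinite, so $K$ is total and computable. If $\U(p)$ is defined, then it is the play of Player~II, and hence $\U(p)\notin fK(p)$. Thus $fK(p)\In\DIS(p)$ for all $p$, and $K$ and $H:=\id$ witness the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:diagonal}, \ref{prop:constants} and~\ref{prop:strategy} give $(1)\TO(2)\TO(3)\TO(4)$ in both versions, and $(4)\TO(1)$ is immediate from the definition.
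\end{proof}

For completeness we include the usual argument for the other player~\cite{NP19}.

\begin{proposition}[Player II]
\label{prop:II}
Player~II has a (computable) winning strategy if and only if $f$ is continuous (computable).
\end{proposition}
\begin{proof}
If $h$ approximates a realizer, then Player~II wins by keeping $y_0\ldots y_i=h(x_0\ldots x_i)$. Conversely, given a winning strategy for her, map each $x\in\dom(f)$ to her play against the one-letter moves $x(0),x(1),\ldots$. This is a continuous realizer. Both translations preserve computability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AD}]
The axiom $\AD$ says that one of the two players has a winning strategy in every game of length $\omega$ with alternating moves in $\IN$. Via $n\mapsto\w_n$ the Wadge game is such a game. So if $f$ is discontinuous, then Player~I has a winning strategy by Proposition~\ref{prop:II}. By Theorem~\ref{thm:main}, $f$ is effectively discontinuous and $\DIS\leqW^*f$.

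Next, $f$ is continuous if and only if $f\leqW^*\id$: a continuous realizer can serve as $K$, and a reduction yields the continuous realizer $p\mapsto H\langle p,K(p)\rangle$. Also $\id\leqW^*f$ holds exactly if $\dom(f)\neq\emptyset$, using a constant $K$. Hence the continuous problems form the two degrees $0<_{\mathrm W}^*\id$. Finally, $\DIS$ is discontinuous by Theorem~\ref{thm:main} applied to $f=\DIS$.
\end{proof}

\section{Choice and Determinacy}
\label{sec:axioms}

Constant functions also show how the dichotomy depends on the axioms. By the smn-theorem we can fix a total computable $C$ with $\Phi_{C(y)}(x)=y$ for all $x,y\in\Baire$. Every discontinuity function $D$ of $f$ satisfies
\begin{equation}
\label{eq:constant}
y\notin fDC(y)\quad\text{for all }y\in\Baire.\tag{$**$}
\end{equation}

The next result is \cite[Theorem~23]{Bra23}, where it is proved by transfinite recursion. We use instead the well-known failure of Martin's cone theorem~\cite{Mar68} under the axiom of choice $\AC$. A {\em cone} is a set of the form $\{p\in\Baire:z\leqT p\}$, where $\leqT$ is Turing reducibility. A problem $f$ is {\em parallelizable} if the task of solving a whole sequence $\langle p_0,p_1,\ldots\rangle$ of instances of $f$ is Weihrauch reducible to $f$.

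\begin{theorem}[Failure under choice, Brattka]
Under $\AC$ some total parallelizable problem $f:\Baire\mto\Baire$ is neither continuous nor effectively discontinuous.
\end{theorem}
\begin{proof}
Choose $r(p)\equivT p$ depending only on the Turing degree of $p$. Then $r$ is constant on no cone. A countable intersection of cones contains a cone, so one of the sets $\{p:r(p)(n)=k\}$ with $n,k\in\IN$ neither contains a cone nor is disjoint from one. Call it $Z$. It is closed under $\equivT$, and both $Z$ and its complement meet every cone. Put
\[f(p):=\{y\in Z:p\leqT y\}.\]
Then $f$ is total and has a realizer by $\AC$. It is parallelizable, since a solution for the instance $\langle p_0,p_1,\ldots\rangle$ is a solution for every $p_i$. A continuous realizer $F$ would be computable relative to some $p\notin Z$, which gives $p\equivT F(p)\in Z$, a contradiction. A continuous discontinuity function $D$ would be computable relative to some $y\in Z$. Then $DC(y)\leqT y$, and so $y\in fDC(y)$, contrary to \eqref{eq:constant}.
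\end{proof}

Brattka asked whether the dichotomy of Corollary~\ref{cor:AD}, which he calls {\em Weihrauch determinacy}, implies $\AD$ \cite[Question~38]{Bra23}. The substance of the answer is the following theorem of Blass~\cite{Bla73}. We only have to deal with the requirement that problems have realizers.

\begin{fact}[Blass 1973]
\label{fact:Blass}
$\AD$ holds if and only if for every $W\In2^\IN\times2^\IN$ there is a continuous $A:2^\IN\to2^\IN$ such that $(x,A(x))\in W$ for all $x$, or $(A(y),y)\notin W$ for all $y$.
\end{fact}

\begin{corollary}[Weihrauch determinacy]
In $\ZF+\DC$, the axiom $\AD$ holds if and only if every problem is continuous or effectively discontinuous.
\end{corollary}
\begin{proof}
One direction is Corollary~\ref{cor:AD}. For the other, let $W\In2^\IN\times2^\IN$ and define, for $x,z\in2^\IN$,
\[f\langle x,z\rangle:=\{y\in2^\IN:(x,y)\in W\text{ or }y\not\leqT\langle x,z\rangle\}.\]
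The Turing jump realizes $f$, so $f$ is a problem. If $f$ has a continuous realizer $F$, fix $z\in2^\IN$ relative to which $F$ is computable, and put $A(x):=F\langle x,z\rangle$. Then $A(x)\leqT\langle x,z\rangle$, and therefore $(x,A(x))\in W$ for all $x$. If $f$ has a continuous discontinuity function $D$, let $A(y)$ be the first component of $DC(y)$. Then $(A(y),y)\notin W$ for all $y\in2^\IN$ by \eqref{eq:constant}. Now Fact~\ref{fact:Blass} yields $\AD$.
\end{proof}

\section{Conclusions}

Self-reference enters our proof of Theorem~\ref{thm:main} at one place, the substitution $r=S(q)$ in Proposition~\ref{prop:diagonal}. Some such step is to be expected, because the case $f=\DIS$ is itself a fixed point statement: it provides a total computable $D$ with $\U D(q)=\Phi_qD(q)$ whenever the right-hand side is defined.

It is remarked in \cite{Bra23} that the recursion theorem is used there for the opposite direction than in Myhill's characterization of productive sets. The present proof removes this mismatch. Effective discontinuity behaves like Dekker's {\em complete} productivity~\cite{Dek55}, to which it is compared in \cite[Section~5]{Bra23}. For both notions, one direction is a diagonalization and the other is an application to constants.

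\end{document}
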